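\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers

\newtheorem*{Thmn}{Theorem}
\newtheorem*{Lemman}{Lemma}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Prop}[subsection]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}[subsection]{Remark}

\newcommand{\R}{\ensuremath{\mathbb R}}
\newcommand{\C}{\ensuremath{\mathbb C}}
\newcommand{\M}{\ensuremath{\mathcal{M}}}
\newcommand{\chf}{\ensuremath{\mathbf{1}}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dde}{\frac{d}{d\epsilon}\Big|_{\epsilon=0}}

\title[Linearizing the CLT operator by transport]
{Linearizing the classical and free central limit operators by transport}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Anshelevich found the eigenvalues and eigenfunctions of the linearized central limit
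operator in classical and in free probability. We prove his theorem by one short argument
covering both cases, in which the random variable is perturbed instead of its distribution.
The proof starts from the definition of independence, and uses no cumulants, partitions,
$R$-transform or inversion formula.
\end{abstract}

\maketitle

\section{Introduction}
The Central Limit Theorem (CLT) describes the iterates of a nonlinear map. Given a
probability measure $\mu$, take independent $X, Y$ with distribution $\mu$, and let $T\mu$
be the distribution of $(X+Y)/\sqrt2$. This \emph{central limit operator} fixes the Gaussian
law. If independence is replaced by Voiculescu's free independence \cite{VDN92}, it fixes
the semicircle law. The behavior of $T$ near the fixed point is described to first order by
the main theorem of \cite{Ans99}, whose classical half was known earlier
\cite{Sin92}.

\begin{Thmn}
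In both theories, the linearization of $T$ at the fixed point has eigenvalues $2^{1-n/2}$,
$n \geq 1$. The eigenfunctions are the Hermite polynomials times the Gaussian density in the
classical case, and the Chebyshev polynomials of the first kind times the arcsine density in
the free case.
\end{Thmn}

Two approaches to the free half are given in \cite{Ans99}. The combinatorial one
differentiates the moment-cumulant formula, counts noncrossing partitions by a theorem of
Kreweras, and sums the resulting series by Rothe's identity. The analytic one differentiates
the functional inversion relating the Cauchy transform to the $R$-transform, and then takes
boundary values. Such derivatives are now computed systematically in infinitesimal free
probability \cite{BS12,FN10}, by means of cumulants or subordination. All these routes first
require a theorem that computes free convolution. They then have to convert the answer back
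into a measure, and the classical case needs its own calculation.

Our argument omits these steps. We replace $X, Y$ by $X + \epsilon h(X)$ and
$Y + \epsilon h(Y)$, for a polynomial $h$. The new variables are still independent, so the
effect of $T$ can be read off by adding them. Mehler's formula then shows that $h$ gives an
eigenvector when it is an orthogonal polynomial $P_{n-1}$ of the fixed point. If $\rho$ is
the density of the fixed point, the eigenfunctions in both theories are therefore
\begin{equation*}
-(P_{n-1}\,\rho)', \qquad n = 1, 2, \ldots.
\end{equation*}
This also explains why Chebyshev polynomials of the first kind occur, although those of the
second kind are the ones orthogonal for the semicircle law: the derivative turns a sine into
a cosine.

Section~\ref{sec:Transport} treats the two theories together. Section~\ref{sec:Mehler}
contains the few lines needed to verify Mehler's formula in each of them.

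\medskip
\noindent {\bf Acknowledgments.} The theorem is Anshelevich's, and the ingredients of our
proof are known; what we contribute is their combination. Representing tangent vectors to
measures by vector fields is standard in optimal transport \cite{Ott01} and in free entropy
theory \cite{Voi02}. Curves of free variables are used to produce infinitesimal laws in
\cite{BS12}, and derivations in \cite{FN10}. The Fock space model is due to Voiculescu
\cite{Voi85}, and for the free Mehler formula see \cite{Bia97,BKS97}. Correlations between
functions of a partial sum and of the full sum are used to study the CLT in
\cite{Joh19,DY20}. The closest relative of our viewpoint that we know is in finite free
probability, where one moves the roots of a Hermite polynomial. The spectrum of that
Jacobian, again made of powers of $2^{-1/2}$, was conjectured by Hashemi \cite{Has26} and
established by Hashemi and Hyun \cite{HH26}.

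\section{The Transport Approach}
\label{sec:Transport}

\subsection{Notation}
Random variables are self-adjoint elements of a $\ast$-algebra with a tracial state $\tau$;
classically, $\tau$ is the expectation. ``Independent'' means classically or freely
independent, according to the case. Recall that $X, Y$ are free if $\tau$ vanishes on every
product of centered polynomials taken alternately in $X$ and in $Y$.

Let $\chi = \rho\,dx$ be the standard normal law of the theory, and let $P_0, P_1, \ldots$
be its monic orthogonal polynomials. In the classical case these are the Hermite
polynomials:
\begin{equation*}
\rho(x) = \frac{e^{-x^2/2}}{\sqrt{2\pi}}, \qquad P_m \rho = (-1)^m \rho^{(m)}, \qquad
\sum_{m \geq 0} P_m(x) \frac{t^m}{m!} = e^{tx - t^2/2}.
\end{equation*}
In the free case $\rho$ is supported on $[-2,2]$, and for $x = 2\cos\theta$,
$0 < \theta < \pi$,
\begin{equation*}
\rho(x) = \frac{\sin\theta}{\pi}, \qquad P_m(x) = \frac{\sin (m+1)\theta}{\sin\theta},
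\qquad x P_m = P_{m+1} + P_{m-1},
\end{equation*}
with $P_{-1} = 0$. The Chebyshev polynomials of the first kind are defined by
$T_n(\cos\theta) = \cos n\theta$.

\subsection{Background}
We work in the setting of \cite[Section 2.2]{Ans99}, where a measure with finite moments of
all orders is identified with its moments. Write $\mu(p) = \int p \,d\mu$ for a polynomial
$p$. Distributions have mass $1$ and tangent vectors have mass $0$, so either is recorded by
the sequence $(\mu(x^k))_{k \geq 1}$. This belongs to the space $\M$ of all real sequences,
which carries the topology of entrywise convergence.

The $k$-th moment of $T\mu$ is a universal polynomial in the first $k$ moments of $\mu$.
Classically this is the binomial theorem. In the free case, write a word in $X, Y$ as an
alternating product $a_1 \cdots a_r$ of powers, expand
$\tau\bigl(\prod_i (a_i - \tau(a_i))\bigr) = 0$, and use induction on $r$. These polynomials
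extend $T$ to all of $\M$. (The polynomial extension is unique, and so is the one in
\cite{Ans99}, because the first $k$ moments of the probability measures on $k+1$ given points
fill a set with nonempty interior in $\R^k$.)

Hence the G\^ateaux derivative $DT$ of $T$ at $\chi$ exists, and is given by a
lower-triangular Jacobian matrix. By the ordinary chain rule,
\begin{equation}
\label{eq:chain}
DT \left( \dde \mu_\epsilon \right) = \dde T\mu_\epsilon
\end{equation}
for every curve $\mu_\epsilon$ with differentiable moments and $\mu_0 = \chi$. We are thus
free to choose a convenient curve.

\begin{Prop}
\label{prop:transport}
Let $X, Y$ be independent with distribution $\chi$, and put $S = (X+Y)/\sqrt2$. Let $h$ be a
real polynomial and $\nu = -(h\rho)'\,dx$. Then for every polynomial $p$,
\begin{equation*}
\nu(p) = \chi(h p'), \qquad
(DT\,\nu)(p) = \frac{1}{\sqrt2}\, \tau\bigl( (h(X) + h(Y))\, p'(S) \bigr).
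\end{equation*}
\end{Prop}

\begin{proof}
The first formula is integration by parts. There are no boundary terms, since $\rho$ decays
rapidly in the classical case and vanishes at $\pm2$ in the free case. Next, since $\tau$ is
a trace,
\begin{equation}
\label{eq:trace}
\dde \tau\bigl(p(A + \epsilon B)\bigr) = \tau\bigl(B\,p'(A)\bigr),
\end{equation}
as one sees by taking $p = x^k$. Let $\mu_\epsilon$ be the distribution of
$X + \epsilon h(X)$. By \eqref{eq:trace}, its derivative at $\epsilon = 0$ is $\nu$. The
variable $Y + \epsilon h(Y)$ is an independent copy of $X + \epsilon h(X)$, so
$T\mu_\epsilon$ is the distribution of
\begin{equation*}
S + \epsilon\, \frac{h(X) + h(Y)}{\sqrt2}.
\end{equation*}
Now apply \eqref{eq:chain} and \eqref{eq:trace}.
\end{proof}

\begin{Thm}[{\cite[Theorem 2.4]{Ans99}}]
\label{thm:main}
The eigenvalues of $DT$ on $\M$ are exactly the numbers $2^{1-n/2}$, $n = 1, 2, \ldots$. The
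$n$-th eigenspace is spanned by the absolutely continuous measure $\nu_n = \varphi_n\,dx$,
where $\varphi_n = -(P_{n-1}\rho)'$. Explicitly:
\begin{enumerate}
\item
In the classical case,
$\displaystyle \varphi_n(x) = \frac{(-1)^n}{\sqrt{2\pi}}\, \frac{d^n}{dx^n} e^{-x^2/2}
= P_n(x)\rho(x)$.
\item
In the free case,
$\displaystyle \varphi_n(x) = \frac{n}{\pi}\, \frac{T_n(x/2)}{\sqrt{4-x^2}}\,
\chf_{(-2,2)}(x)$.
\end{enumerate}
\end{Thm}

\begin{proof}
We use the following form of Mehler's formula, proved in Section~\ref{sec:Mehler}.

\begin{Lemman}
For every $k \geq 0$ and every polynomial $g$,
\begin{equation*}
\tau\bigl(P_k(X)\,g(S)\bigr) = \tau\bigl(P_k(Y)\,g(S)\bigr) = 2^{-k/2}\,\chi(P_k\, g).
\end{equation*}
\end{Lemman}

Take $h = P_{n-1}$ in Proposition~\ref{prop:transport} and $g = p'$ in the Lemma. Then
\begin{equation*}
(DT\,\nu_n)(p) = \frac{2}{\sqrt2}\; 2^{-(n-1)/2}\, \chi(P_{n-1}\,p') = 2^{1-n/2}\,\nu_n(p).
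\end{equation*}

By orthogonality, $\nu_n(x^k) = k\,\chi(P_{n-1}x^{k-1})$ is zero for $k<n$ and positive for
$k=n$. So every element of $\M$ is uniquely a sum $\sum_n a_n \nu_n$, finite in each entry.
The triangular matrix $DT$ acts term by term, multiplying $a_n$ by $2^{1-n/2}$. As these
numbers are distinct, there are no other eigenvalues or eigenvectors.

Formula (1) is immediate from $P_m\rho = (-1)^m\rho^{(m)}$. For (2), put $x = 2\cos\theta$.
Then $P_{n-1}\rho = \frac1\pi \sin n\theta$ and
$\frac{dx}{d\theta} = -\sqrt{4-x^2}$, so
$\varphi_n = \frac{n}{\pi}\cos n\theta \big/ \sqrt{4-x^2}$.
\end{proof}

The stability statement of \cite[Remark 2.5, Corollary 2.6]{Ans99} follows as it does there.

\begin{Cor}
Let $w = 1/\rho$ on $\R$ in the classical case, and $w = \sqrt{4-x^2}$ on $(-2,2)$ in the
free case. On the densities of mass zero in $L^2(w\,dx)$, the operator $DT$ is compact and
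self-adjoint. On those whose moments of orders $0, 1, 2$ vanish, it has norm $2^{-1/2}$.
\end{Cor}

\begin{proof}
Put $\varphi_0 = 1/w$. The $w\varphi_n$ are orthogonal polynomials for the Gaussian,
respectively arcsine, measure $dx/w$. Hence the $\varphi_n$, $n \geq 0$, form an orthogonal
basis of $L^2(w\,dx)$. The $k$-th moment of a density is its inner product with $x^k/w$. So
moments are continuous and determine the density, and the two subspaces in the statement are
the closed spans of the $\varphi_n$ with $n \geq 1$ and with $n \geq 3$. On them $DT$ is
diagonal, with entries $2^{1-n/2}$.
\end{proof}

\begin{Remark}
In the free case $\chi + \epsilon\nu_n$ is not a positive measure when $n$ is odd and
$\epsilon \neq 0$, since $\varphi_n$ tends to infinity with opposite signs at $\pm2$. The
curve used above, the image of $\chi$ under $x \mapsto x + \epsilon P_{n-1}(x)$, consists of
probability measures for every $n$ and every real $\epsilon$. Thus the proof also shows that
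each eigenvector is tangent to a curve of probability measures. In \cite[Example 3.6]{Ans99}
this is deduced from a theorem of Bercovici and Voiculescu.
\end{Remark}

\section{The Mehler Formula}
\label{sec:Mehler}
It remains to prove the Lemma. By linearity and the symmetry between $X$ and $Y$, it is
enough to show that
\begin{equation}
\label{eq:mehler}
\tau\bigl(P_k(X)P_m(S)\bigr) = 2^{-k/2}\,\chi(P_k P_m), \qquad k, m \geq 0.
\end{equation}

\subsection{Classical Picture}
If $X, Z$ are jointly Gaussian standard variables with covariance $c$, then
\begin{equation*}
\tau\bigl(e^{sX - s^2/2}\, e^{tZ - t^2/2}\bigr) = e^{cst}.
\end{equation*}
Comparing Taylor coefficients gives $\tau(P_k(X)P_m(Z)) = \delta_{km}\,k!\,c^k$. The choices
$Z = S$, $c = 2^{-1/2}$ and $Z = X$, $c = 1$ yield \eqref{eq:mehler}. \qed

\subsection{Free Picture}
We use Voiculescu's model of a free semicircular pair \cite{Voi85}. Let $e_1, e_2$ be the
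standard basis of $\C^2$. The full Fock space
$\C\Omega \oplus \bigoplus_{r \geq 1} (\C^2)^{\otimes r}$ has the orthonormal basis
$e_u = e_{u_1} \otimes \cdots \otimes e_{u_r}$, indexed by words $u$ in the letters $1, 2$,
with $e_\emptyset = \Omega$. For a unit vector $e \in \R^2$, define
$\ell(e)\xi = e \otimes \xi$ and $s(e) = \ell(e) + \ell(e)^*$. Put
\begin{equation*}
\tau(A) = \ip{A\Omega}{\Omega}, \qquad X = s(e_1), \qquad Y = s(e_2).
\end{equation*}
Then $S = s(f)$, where $f = (e_1+e_2)/\sqrt2$.

Suppose $\ell(e)^*\xi = 0$. The vectors $\xi_m = e^{\otimes m} \otimes \xi$ satisfy
$s(e)\xi_m = \xi_{m+1} + \xi_{m-1}$, with $\xi_{-1} = 0$. This is the recursion for the
$P_m$, and so
\begin{equation}
\label{eq:fock}
P_m(s(e))\,\xi = e^{\otimes m} \otimes \xi.
\end{equation}
Taking $\xi = \Omega$, we get
\begin{equation*}
\tau\bigl(P_k(X)P_m(S)\bigr) = \ip{f^{\otimes m}}{e_1^{\otimes k}} = 2^{-k/2}\,\delta_{km}.
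\end{equation*}
Since $\chi(P_kP_m) = \frac2\pi \int_0^\pi \sin(k+1)\theta\, \sin(m+1)\theta\,d\theta
= \delta_{km}$, this is \eqref{eq:mehler}.

The standard facts that $X, Y$ are free and semicircular, and that $\tau$ is a trace on the
algebra they generate, also follow from \eqref{eq:fock}. For a word $u$, let $W_u$ be the
product obtained by replacing each maximal run of $m$ ones by $P_m(X)$, and each maximal run
of $m$ twos by $P_m(Y)$. Repeated use of \eqref{eq:fock} gives $W_u\Omega = e_u$, so
$\tau(W_u) = 0$ for $u \neq \emptyset$. The $P_m$ with $m \geq 1$ span the polynomials
centered for $\chi$, so this says that $X, Y$ have distribution $\chi$ and are free. The
$W_u$ span the algebra, by induction on the degree. Finally $W_u^* = W_{\bar u}$, where
$\bar u$ is $u$ reversed, so $\tau(W_uW_v) = \ip{e_v}{e_{\bar u}} = \delta_{v \bar u}$. This
is symmetric in $u$ and $v$, so $\tau$ is a trace. \qed

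\end{document}
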